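\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\C{\mathbb C}\def\R{\mathbb R}\def\P{\mathbb P}
\def\oo{\mathcal O}\def\SS{\mathcal S}\def\xx{\mathbb X}\def\ee{\mathbb E}
\def\ex{\mathbf e}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Line subbundles and Hodge numbers]
{Line subbundles and Hodge numbers of moduli spaces of sheaves on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

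Let $S$ be a rational surface, and let $M^H(C,d)$ be the moduli space of rank $2$ sheaves on $S$ which are semistable for a polarization $H$ with $K_SH\le0$. G\"ottsche \cite{Go2} proved two main results about the generating function for the Hodge numbers of these spaces. Its dependence on $H$ is given by an indefinite theta function. Its extension to an isotropic class on the boundary of the ample cone transforms like a vector valued Jacobi form, and this yields the modular behaviour of the Euler numbers predicted by Vafa and Witten \cite{V-W}, as well as that of the signatures. These are Theorems 4.1 and 5.1 of \cite{Go2}. We give a short proof of both, under the same numbers.

The proof consists in counting, over a finite field, pairs of a vector bundle and a line subsheaf. Such pairs are extensions, so they are easy to count. An unstable bundle has exactly one destabilizing line subsheaf, and this gives the dependence on $H$. The main step is to find the generating function for one polarization, and we take the fibre class $G$ of a ruling. The line subsheaves of maximal fibre degree in a $G$-semistable bundle correspond to the line subbundles of its restriction to a section of the ruling. On $\P_1$ the number of line subbundles of very negative degree depends only on the degree of the bundle. Dividing the number of pairs by this number gives the generating function for $G$ as a product of classical theta functions (Proposition \ref{fibre}). The singular fibres need no separate treatment.

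The product formula itself can be assembled from known results. For geometrically ruled surfaces it is due to Yoshioka \cite{Y2}, and Mozgovoy \cite{Mo} proved it in all ranks by elementary transformations along fibres and a computation in the Hall algebra of $\P_1$. Other surfaces are reached by the blowup formula \cite{Y1}, \cite{Y3}, \cite{L-Q} (see also \cite{K-L-T}). These two results, together with wallcrossing by Harder--Narasimhan filtrations \cite{Y3} and the theta functions of \cite{G-Z}, give the shortest route to G\"ottsche's theorems that we know of in the literature. They remain the geometric input of recent work such as \cite{A-C}. Proposition \ref{fibre} replaces both results. We also do without the flips of \cite{Go1}, the Hodge numbers of Hilbert schemes, Beauville's theorem \cite{Be} and the reduction to $\P_1\times\P_1$, all of which enter in \cite{Go2}. We quote only standard facts about sheaves, their moduli spaces and classical modular forms, and Katz's theorem on counting points. The applications in Sections 6 and 7 of \cite{Go2}, in particular the comparison with Donaldson invariants, are not reconsidered here.

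Several ideas are borrowed. Counting sheaves on surfaces over finite fields, and our treatment of wallcrossing, follow Yoshioka. Computing a mass from the asymptotic number of subbundles, that is from the residue of an Eisenstein series, is the classical method for curves \cite{Ha}. Kapranov \cite{Ka} studied bundles on a surface with a flag along a curve from this point of view, and obtained blowup formulas from Eisenstein series for Kac--Moody groups. What we add is that, for a section of a ruling, the flag extends uniquely to the surface, so that the count becomes elementary. The transformation law of the indefinite theta functions is due to G\"ottsche and Zagier \cite{G-Z}. We include a proof by comparison of poles, modelled on the treatment of Lerch sums in \cite[Ch.~1]{Zw}.

\section{Notations, definitions and background}

Throughout, $S$ is a smooth projective rational surface over $\C$ other than $\P_2$. (On $\P_2$ there are no walls and no isotropic classes, so both theorems are empty.) Let $\Gamma=H^2(S,\Z)$ with the intersection product, let $b$ be its rank and let $K=K_S$. Then $e(S)=b+2$, $\sigma(S)=2-b$ and $K^2=10-b$.

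Fix a birational morphism from $S$ to a Hirzebruch surface. Let $G$ be the pullback of the fibre class, and let $E_1,\dots,E_r$, with $r=b-2$, be the total transforms of the exceptional curves. Let $B\simeq\P_1$ be the preimage of a section avoiding the blown up points. Then $\Gamma$ is the orthogonal sum of $\Z G+\Z B$ and the $\Z E_l$, and
$$G^2=0,\qquad GB=1,\qquad KG=-2,\qquad E_l^2=KE_l=-1.$$
The symbol $[\,\cdot\,]$ is $1$ if the enclosed condition holds and $0$ otherwise. Sums over $D$ run through $\Gamma/2\Gamma$.

\subsection{Virtual Hodge polynomials and counting points}

For a complex variety $Y$ put $h_v(Y:y_1,y_2)=\sum(-1)^nh^{p,q}(H^n_c(Y))\,y_1^py_2^q$.

\begin{thm}[Katz {\cite[Appendix]{H-R}}]\label{katz}
Let $Y,Y'$ be complex varieties, possibly empty, with models over a finitely generated ring $\mathcal A\subset\C$. Suppose that $P$ is a polynomial with $\#Y(k)-\#Y'(k)=P(\#k)$ for every homomorphism from $\mathcal A$ to a finite field $k$. Then $h_v(Y)-h_v(Y')=P(y_1y_2)$.
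\end{thm}

\subsection{Moduli spaces}

Let $V$ be a torsion-free sheaf of rank $2$ with $c_1(V)=C$. We put $d(V)=c_2(V)-C^2/4$. For a saturated subsheaf $A\subset V$ of rank $1$ we put $\xi(A)=c_1(A)-C/2\in\Gamma+C/2$. If $V$ is locally free, then $A$ is invertible, and we call it a \emph{line subsheaf}. For a nef class $J$, the sheaf $V$ is \emph{$J$-semistable} if $\xi(A)J\le0$ for all $A$.

A real ample class $H$ is \emph{good} if $KH\le0$. It is \emph{general} for $C$ if $\xi H\ne0$ for all nonzero $\xi\in\Gamma+C/2$. For such $H$ let $M^H(C,d)$ be the moduli space of Gieseker semistable sheaves with invariants $C,d$. It is formed with any rational class in the same chamber of type $(C,d)$ as $H$ \cite[4.C]{H-L}. Let $N^H(C,d)$ be the open subset of slope stable locally free sheaves. For $Y$ one of these spaces we write
$$X_y(Y)=y^{-(4d-3)/2}\,h_v(Y:1,y).$$
If $H$ is good and general and $C\notin2\Gamma$, then every semistable sheaf is slope stable, and $M^H(C,d)$ is empty or smooth and projective of dimension $4d-3$. The moduli spaces also exist over a finitely generated ring of definition of $S$, with $S$-equivalence classes as geometric points \cite[Thm.~0.2]{La}.

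\subsection{Modular forms}

Put $\ex(t)=e^{2\pi it}$, $q=\ex(\tau)$, $y=\ex(z)$, $\delta=y^{1/2}-y^{-1/2}$ and $(-1)^a=\ex(a/2)$. Let $\eta$ be the Dedekind eta function, let $G_2=-\frac1{24}+\sum_{n>0}\sigma_1(n)q^n$, and let
$$\theta_{c,0}(\tau,z)=\sum_{a\in\Z+c/2}q^{a^2/2}y^a,\qquad
\theta_{1,1}(\tau,z)=q^{1/8}\delta\prod_{n>0}(1-q^n)(1-q^ny)(1-q^ny^{-1}).$$
We will use the classical formulas
\begin{equation}\label{classical}
\begin{aligned}
\eta(-1/\tau)&=(\tau/i)^{1/2}\eta(\tau),\qquad G_2(-1/\tau)=\tau^2G_2(\tau)-\tau/4\pi i,\\
\theta_{1,1}(-1/\tau,z/\tau)&=-i(\tau/i)^{1/2}\ex(z^2/2\tau)\,\theta_{1,1}(\tau,z),\\
\theta_{c,0}(-2/\tau,z/\tau)&=(\tau/2i)^{1/2}\ex(z^2/4\tau)\big(\theta_{0,0}(2\tau,z)+(-1)^c\theta_{1,0}(2\tau,z)\big).
\end{aligned}
\end{equation}
Two products will occur in the results:
$$\Pi=\frac{\eta(\tau)^{2\sigma(S)-2}}{\theta_{1,1}(\tau,z)^2},\qquad
\Psi_C=[CG\text{ even}]\,\frac{\eta(\tau)^3}{\theta_{1,1}(\tau,2z)}\prod_{l=1}^r\theta_{CE_l,0}(2\tau,z).$$

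\subsection{Theta functions for indefinite lattices}

Let $\SS$ be the set of primitive nef classes $F\in\Gamma$ with $F^2=0$. For $x\in\Gamma_\C$ write $u(\xi)=\ex(-\tau\xi^2/2-\xi x)$. Let $U=\{\xi\in\Gamma_\R\mid\xi H>c\}$, where $c\in\R$ and $H$ is nef with $H^2>0$. For $F\in\SS$ put
\begin{equation}\label{slab}
\vartheta^{F,U}_C(\tau,x)=\sum_{\substack{\xi\in\Gamma+C/2\\c-FH<\xi H\le c}}\frac{u(\xi)}{1-\ex(Fx+\tau F\xi)}.
\end{equation}
The intersection form is negative definite on $H^\perp$. So the series converges like a definite theta series, and it defines a meromorphic function with at most simple poles. Since $u(\xi-F)=u(\xi)\,\ex(Fx+\tau F\xi)$, expanding the geometric series gives the absolutely convergent sum
\begin{equation}\label{expand}
\vartheta^{F,U}_C(\tau,x)=\sum_{\xi\in\Gamma+C/2}\big([\xi F\ge0]-[\xi\in U]\big)u(\xi)
\qquad\text{for }0<\im(Fx)<\tfrac12\im\tau.
\end{equation}
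For $-\frac12\im\tau<\im(Fx)<0$ the same holds with $[\xi F>0]$ in place of $[\xi F\ge0]$. It follows that
$$\vartheta_C=\vartheta_C^{G,U}-\vartheta^{F,U}_C$$
does not depend on $U$. Translating $\xi$ in \eqref{slab} therefore shows
\begin{equation}\label{shift}
\vartheta_{C+2\lambda}(\tau,x)=u(\lambda)\,\vartheta_C(\tau,x+\tau\lambda)\qquad\text{for }\lambda\in\tfrac12\Gamma.
\end{equation}

\begin{prop}[\cite{G-Z}]\label{thetaS}
$\displaystyle\vartheta_C(-2/\tau,x/\tau)=i(\tau/2i)^{b/2}\,\ex(-x^2/4\tau)\sum_D(-1)^{CD}\vartheta_D(2\tau,x)$.
\end{prop}

\begin{proof}
We may assume $F\ne G$. Fix $\tau$. We first show that
$$\Delta(x)=\ex(x^2/2\tau)\,\vartheta_0(-1/\tau,x/\tau)-i(\tau/i)^{b/2}\,\vartheta_0(\tau,x)$$
vanishes. By \eqref{slab} and \eqref{shift} both terms satisfy
\begin{equation}\label{ell}
f(x+\lambda)=f(x)=u(\lambda)f(x+\tau\lambda)\qquad\text{for }\lambda\in\Gamma.
\end{equation}
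Their poles are simple and lie on $Fx\in\Z+\Z\tau$ and $Gx\in\Z+\Z\tau$. As $\Gamma$ is unimodular, these hyperplanes are translates of $Fx=0$ and $Gx=0$ by $\Gamma+\tau\Gamma$.

The terms of \eqref{slab} which are singular along $Fx=0$ are those with $\xi F=0$. They are indexed by the negative definite unimodular lattice $\Lambda=F^\perp/\Z F$ of rank $b-2$. So the polar part of $\vartheta_0$ is $\theta_\Lambda(\tau,x)/(2\pi i\,Fx)$, with $\theta_\Lambda=\sum_{\xi\in\Lambda}u(\xi)$. Poisson summation gives
$$\tau\,\ex(x^2/2\tau)\,\theta_\Lambda(-1/\tau,x/\tau)=i(\tau/i)^{b/2}\theta_\Lambda(\tau,x),$$
so this pole cancels in $\Delta$. The same applies to $Gx=0$, hence $\Delta$ is entire. By \eqref{ell} it has a Fourier expansion $\sum_{\xi\in\Gamma}c_\xi u(\xi)$ in which all $c_\xi$ are equal. At $x=0$ we have $u(\xi)=1$ for $\xi\in\Z G$, so convergence forces $\Delta=0$.

Together with \eqref{shift} for $\lambda=C/2$ this gives
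$$\vartheta_C(-1/\tau,x/\tau)=i(\tau/i)^{b/2}\ex(-x^2/2\tau)\,\vartheta_0(\tau,x-C/2).$$
Now replace $(\tau,x)$ by $(\tau/2,x/2)$. Sorting the terms of \eqref{expand} by their class modulo $2\Gamma$ shows that $\vartheta_0(\tau/2,(x-C)/2)=\sum_D(-1)^{CD}\vartheta_D(2\tau,x)$.
\end{proof}

For $F\in\SS$ with $FK\ne0$, and $H$ ample, we take $U=\{\xi H>0\}$ and put
$$\Theta_C^{F,H}(\tau,z)=\vartheta_C^{F,U}(2\tau,-Kz),\qquad
\Theta^{G,F}_C(\tau,z)=\vartheta_C(2\tau,-Kz).$$
The coefficients of their $q$-expansions are rational functions of $y^{1/2}$. By the variant of \eqref{expand}, these coefficients are given for $|y|>1$ by the absolutely convergent sums in
\begin{equation}\label{ThetaGH}
\Theta^{G,H}_C=\sum_{\xi\in\Gamma+C/2}\big([\xi G>0]-[\xi H>0]\big)\,q^{-\xi^2}y^{\xi K}.
\end{equation}
For $L$ ample we put $\Theta_C^{L,H}=\Theta_C^{G,H}-\Theta_C^{G,L}$, which is \eqref{ThetaGH} with $L$ in place of $G$. For general $H,L$ these are the functions written $\Theta^{\cdot,\cdot}_{\Gamma,C}(2\tau,K_Sz)$ in \cite{Go2}. The only difference is the convention for the term $\xi=0$ of $\Theta_C^{F,H}$, which cancels in $\Theta_C^{L,H}$ and $\Theta_C^{G,F}$.

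\section{Locally free sheaves and their line subsheaves}

In this section $k$ is a finite field with $y$ elements. The surface $S$ is obtained from a Hirzebruch surface over $k$ by successively blowing up rational points, and $\Gamma=\operatorname{Pic}S$, $G$, $B$, $E_l$ are as before. We work with formal series in $q$.

\subsection{Two local counts}

For a finite subscheme $W$ of a smooth surface let $|W|=\dim_k\oo_W$. Let $g(W)$ be the number of generators of the $\oo_W$-module $\mathcal Ext^2(\oo_W,\oo)$; it is $0$ if this module is not cyclic. Part (1) of the next lemma is the rank $2$ case of \cite[Thm.~0.4]{Y1}.

\begin{lem}\label{local}
Let $\oo=k[[s,t]]$. Summing over the submodules $N\subset\oo^2$ of finite colength, and over the finite subschemes $W$ of $\operatorname{Spec}\oo$, we have
\begin{enumerate}
\item $\displaystyle\sum_N(q/y^2)^{\dim\oo^2/N}=\prod_{n>0}\frac1{(1-y^{-2}q^n)(1-y^{-1}q^n)}$,
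\item $\displaystyle\sum_Wg(W)\,v^{|W\cap\{t=0\}|}(q/y^2)^{|W|}=\prod_{n>0}\frac{1-vy^{-2}q^n}{1-vy^{-1}q^n}$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases we attach to each object a sequence $w_1\ge w_2\ge\dots$ which is eventually $0$, and we build the object by descending induction. We put $m_n=w_n-w_{n+1}$, so that $\sum w_n=\sum nm_n$ and $\sum w_{n+1}=\sum(n-1)m_n$.

(1) Let $N_n=\{f\in\oo^2\mid t^{n-1}f\in N\}$. Let $\overline N_n\subset k[[s]]^2$ be its image modulo $t$, and let $w_n$ be the colength of $\overline N_n$. Multiplication by $t$ shows that $\dim N_{n+1}/N_n=w_n$, so $N$ has colength $\sum w_n$. Given $N_{n+1}$, there are $1+y+\dots+y^{m_n}$ choices for the sublattice $\overline N_n\subset\overline N_{n+1}$. The possible $N_n$ are then the modules $tN_{n+1}+\oo f_1+\oo f_2$, where $f_1,f_2\in N_{n+1}$ lift a fixed basis of $\overline N_n$. Each lift can be changed by an element of $tN_{n+2}$, and $N_n$ determines it modulo $tN_{n+1}$. This leaves $y^{2w_{n+1}}$ choices. The sum is therefore $\prod_n\sum_{m\ge0}(1+\dots+y^m)(y^{-2}q^n)^m$, as claimed.

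(2) Let $P=\bigoplus_{a,c>0}k\,s^{-a}t^{-c}$ be the injective hull of $k$. By local duality $\Ext^2(\oo_W,\oo)$ is the submodule of $P$ killed by $I_W$, and its generators are the $\alpha\in P$ with $\Ann\alpha=I_W$. So we have to sum over all $\alpha\in P$, with $\oo_W\simeq\oo\alpha$. Let $P_0\simeq k((s))/k[[s]]$ be the kernel of $t$ on $P$. It has exactly one submodule of each finite length. Put
$$w(\alpha)=\dim\oo\alpha/t\oo\alpha=\dim(\oo\alpha\cap P_0),\qquad w_n=w(t^{n-1}\alpha).$$
Then $|W|=\sum w_n$ and $|W\cap\{t=0\}|=w_1$.

Fix $\beta\in P$ and let $w'=w(\beta)$. Choose $f\in\Ann\beta$ with $f\equiv s^{w'}$ modulo $t$. Then $\Ann\beta=\oo f+t\Ann(t\beta)$. If $t\alpha=\beta$, it follows that
$$\oo\alpha\cap P_0=(\Ann\beta)\,\alpha=\oo f\alpha+(\oo\beta\cap P_0).$$
The solutions $\alpha$ of $t\alpha=\beta$ form a coset of $P_0$. As $\alpha$ runs through it, $f\alpha$ takes each value in $P_0$ exactly $y^{w'}$ times. Hence always $w(\alpha)\ge w'$, and for $w\ge w'$ there are $y^{w+w'}$ solutions with $w(\alpha)\le w$. So the number of $\alpha$ with a given sequence is $\prod_ny^{w_n+w_{n+1}}(1-y^{-1})^{[m_n>0]}$. The sum is therefore $\prod_n\big(1+(1-y^{-1})\sum_{m>0}(vy^{-1}q^n)^m\big)$, as claimed.
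\end{proof}

We multiply these formulas over the closed points $p$ of $S$, replacing $y,q,v$ by their powers with exponent $\deg p$. The zeta functions of $S$ and $B$ are
$$\zeta_S(T)=\frac1{(1-T)(1-yT)^b(1-y^2T)},\qquad\zeta_B(T)=\frac1{(1-T)(1-yT)}.$$
For any rank $2$ bundle $V$ on $S$ we obtain
\begin{align*}
Q&:=\sum_{N\subset V}(q/y^2)^{\dim V/N}=\prod_{n>0}\zeta_S(y^{-1}q^n)\,\zeta_S(y^{-2}q^n),\\
R&:=\sum_{W\subset S}g(W)(q/y^2)^{|W|}=\prod_{n>0}\zeta_S(y^{-1}q^n)/\zeta_S(y^{-2}q^n).
\end{align*}
In particular
\begin{equation}\label{QR}
QR=q^{e(S)/12}\,\delta^2\,\Pi.
\end{equation}
Taking $v=y^2$ instead of $v=1$ at the points of $B$ gives
\begin{equation}\label{RB}
\begin{aligned}
\sum_{W\subset S}g(W)\,y^{2|W\cap B|}(q/y^2)^{|W|}
&=R\prod_{n>0}\frac{\zeta_B(yq^n)\,\zeta_B(y^{-2}q^n)}{\zeta_B(q^n)\,\zeta_B(y^{-1}q^n)}\\
&=R\,(y-y^{-1})\frac{\eta(\tau)^3}{\theta_{1,1}(\tau,2z)}.
\end{aligned}
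\end{equation}

\subsection{Counting pairs}

Sums over $V$ now run through isomorphism classes of rank $2$ bundles with $c_1=C$. For a nef class $J$ we put
$$\wt(V)=y(y-1)^2\,\frac{(q/y^2)^{d(V)}}{\#\Aut V},\qquad \mu_C^J=\sum_{V\ J\text{-semistable}}\wt(V).$$
For a line subsheaf $A\subset V$ let $W(A)$ be the zero scheme of the inclusion.

\begin{lem}\label{pairs}
Let $\xi\in\Gamma+C/2$, and assume that $K-2\xi$ is not effective. Then for every $W$
$$\sum_V\wt(V)\,\#\{A\subset V\mid\xi(A)=\xi,\ W(A)=W\}=q^{-\xi^2}y^{\xi K}g(W)(q/y^2)^{|W|}.$$
\end{lem}

\begin{proof}
The pairs in question are the locally free extensions $0\to A\to V\to I_W\otimes A'\to0$, where $A,A'$ are the line bundles of classes $C/2\pm\xi$. They have $d(V)=|W|-\xi^2$. Let $\mathcal L=\oo(2\xi)$. As $H^2(\mathcal L)=0$, the sequence
$$0\to H^1(\mathcal L)\to\Ext^1(I_W\otimes A',A)\to H^0(\mathcal Ext^2(\oo_W,\mathcal L))\to0$$
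is exact. By Serre's criterion an extension is locally free if and only if its image on the right is a generator. So $g(W)y^{h^1(\mathcal L)}$ classes are locally free. The group $(k^*)^2\ltimes\Hom(I_W\otimes A',A)$, of order $(y-1)^2y^{h^0(\mathcal L)}$, acts on them. Its orbits are the isomorphism classes of pairs, and its stabilizers are their automorphism groups. Thus the number of pairs, weighted by $1/\#\Aut V$, is $g(W)y^{-\chi(\mathcal L)}/(y-1)^2$. Finally $\chi(\mathcal L)=1+2\xi^2-\xi K$.
\end{proof}

\begin{prop}\label{fibre}
$\mu_C^G=R\,\Psi_C$.
\end{prop}

\begin{proof}
The line subsheaves of $V$ correspond to the line subbundles of its restriction to the generic fibre of the ruling, which is a projective line. So $V$ is $G$-semistable if and only if this restriction is of the form $\oo(a)^{\oplus2}$. If $CG$ is odd, both sides are therefore $0$.

Let $CG$ be even. A line subbundle $\oo(a)\subset\oo(a)^{\oplus2}$ is determined by its fibre at one rational point, and this fibre is arbitrary. We use the point cut out by $B$. Then, for $G$-semistable $V$, we obtain a bijection
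$$\{A\subset V\mid\xi(A)G=0\}\longrightarrow\{\text{line subbundles of }V|_B\}.$$
It sends $A$ to the saturation of $A|_B$, which has degree $CB/2+\xi(A)B+|W(A)\cap B|$. Conversely, any bundle which has a line subsheaf with $\xi(A)G=0$ is $G$-semistable.

For $j\in\Z+CB/2$ let $\nu_j(V)$ be the number of line subbundles of $V|_B$ of degree $CB/2-j$. The classes $\xi\in\Gamma+C/2$ with $\xi G=0$ are the $\xi=aG+\sum a_lE_l$ with $a\in\Z+CB/2$ and $a_l\in\Z+CE_l/2$. For these we have
$$\xi B=a,\qquad-\xi^2=\sum a_l^2,\qquad\xi K=-2a-\sum a_l.$$
Lemma \ref{pairs} applies to them, because $(K-2\xi)G=-2$. We sum it over all $W$ and all $a_l$, with $a=-j-|W\cap B|$. By \eqref{RB} the result is
\begin{equation}\label{mean}
\sum_{V\ G\text{-semistable}}\wt(V)\,y^{-2j}\nu_j(V)=(y-y^{-1})\,R\,\Psi_C\qquad\text{for all }j.
\end{equation}

Write $V|_B=\oo(CB/2+h)\oplus\oo(CB/2-h)$ with $h\ge0$. Then $\nu_j(V)$ is the number of pairs of binary forms of degrees $j+h$, $j-h$ without common zero, up to a common scalar. For $j>0$ we get
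$$y^{-2j}\nu_j(V)=\begin{cases}0,&j<h,\\y,&j=h,\\y-y^{-1},&j>h.\end{cases}$$
The first two cases are clear. For the third, let $p_j$ be the number of all nonzero pairs up to a scalar, so that $p_j=(y^{2j+2}-1)/(y-1)$ for $j\ge h-1$. Extracting the greatest common divisor gives $\sum p_jT^j=\zeta_B(T)\sum\nu_jT^j$, that is, $\nu_j=p_j-(1+y)p_{j-1}+yp_{j-2}$.

Now let $j\to\infty$ in \eqref{mean}, one coefficient of $q$ at a time. By Fatou's lemma the coefficients of $\mu_C^G$ are finite. By dominated convergence the left hand side tends to $(y-y^{-1})\mu_C^G$.
\end{proof}

\section{Wallcrossing and theta functions}

\subsection{Wallcrossing}

We return to the complex surface $S$. Subtracting the formulas of part (2) below for $H$ and $L$ gives those of \cite[Thm.~4.1(2)]{Go2}.

\begin{thm}\label{wall}
Let $C\in\Gamma$, and let $H,L$ be good and general for $C$.
\begin{enumerate}
\item We have
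\begin{align*}
\sum_d\big(X_y(M^H(C,d))-X_y(M^L(C,d))\big)q^{d-e(S)/12}&=\delta\,\Pi\,\Theta_C^{L,H},\\
\sum_d\big(e(M^H(C,d))-e(M^L(C,d))\big)q^{d-e(S)/12}&=\eta(\tau)^{-2e(S)}\Coeff_{2\pi iz}\Theta_C^{L,H}.
\end{align*}
\item Let $C\notin2\Gamma$, and put $Z_C^H=\Psi_C+\Theta_C^{G,H}$. Then all the cohomology of $M^H(C,d)$ has type $(p,p)$, and
\begin{align*}
\sum_dX_y(M^H(C,d))\,q^{d-e(S)/12}&=\delta\,\Pi\,Z_C^H,\\
\sum_de(N^H(C,d))\,q^d&=\Coeff_{2\pi iz}Z_C^H,\\
\sum_d(-1)^{(4d-3)/2}\sigma(M^H(C,d))\,q^{d-e(S)/12}&=\frac{\eta(\tau)^{2\sigma(S)}}{2i\,\eta(2\tau)^4}\,Z_C^H\big|_{z=1/2}.
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
Choose a finitely generated ring $\mathcal A\subset\C$ over which the blowups and $B$ are defined, and over which $H$ and $L$ are ample. Let $\mathcal A\to k$ be a homomorphism to a field with $y$ elements, and consider the reduction of $S$.

Let $J$ be nef. A bundle $V$ has at most one line subsheaf with $\xi(A)J>0$. Indeed, two distinct ones $A_1,A_2$ would give a nonzero map $A_1\otimes A_2\to\det V$, making $-\xi(A_1)-\xi(A_2)$ effective. Hence
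$$[V\text{ is $H$-semistable}]-[V\text{ is $G$-semistable}]=\sum_{A\subset V}\big([\xi(A)G>0]-[\xi(A)H>0]\big).$$
If $\xi$ contributes on the right, then $\xi H\ne0$, as $H$ is general. So $\xi J=0$ for some $J=G+\lambda H$ with $\lambda\ge0$. Then $(K-2\xi)J\le-2$, and Lemma \ref{pairs} applies. We multiply by $\wt(V)$ and sum over $V$. By \eqref{ThetaGH} and Proposition \ref{fibre} we obtain, for every $C$,
\begin{equation}\label{mass}
\mu_C^H=R\,\big(\Psi_C+\Theta_C^{G,H}\big).
\end{equation}

A torsion-free sheaf is $H$-semistable if and only if its double dual is. The sheaves with double dual $V$ correspond to the orbits of $\Aut V$ on the subsheaves $N\subset V$ of finite colength, and the stabilizer of $N$ is $\Aut N$. So the sum of $\wt$ over all $H$-semistable torsion-free sheaves is $Q\mu_C^H$.

A slope stable sheaf over $\overline k$ has only scalar automorphisms. Therefore, if its isomorphism class is Galois invariant, it comes from a unique sheaf over $k$, whose automorphism group is $k^*$. For $C\notin2\Gamma$ all $H$-semistable sheaves are slope stable over $\overline k$, and we get
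\begin{equation}\label{points}
\sum_d\frac{\#N^H(C,d)(k)}{y^{(4d-3)/2}}\,q^d=\frac{\mu_C^H}{\delta},\qquad
\sum_d\frac{\#M^H(C,d)(k)}{y^{(4d-3)/2}}\,q^d=\frac{Q\mu_C^H}{\delta}.
\end{equation}
For $C\in2\Gamma$ there are in addition the sheaves which over $\overline k$ have a subsheaf with $\xi(A)=0$. This condition does not involve $H$. Neither do Gieseker semistability and $S$-equivalence for these sheaves, which depend only on the subsheaves with $\xi(A)=0$ and their Euler characteristics. So these sheaves contribute the same for $H$ and for $L$ to either side of the second formula in \eqref{points}. That formula thus remains true for the difference.

By \eqref{mass} each of these numbers of points, or differences of such numbers, is a rational function of $y$ with rational coefficients which does not depend on $k$. It takes integer values at infinitely many integers, so it is a polynomial. Theorem \ref{katz} now shows that \eqref{points}, and the difference formula for $C\in2\Gamma$, hold with $X_y$ in place of the normalized number of points. It also gives the statement on Hodge types. With \eqref{QR} we obtain the first formulas in (1) and (2).

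The other formulas are specializations. As $z\to0$ we have $\delta^2\Pi\to\eta(\tau)^{-2e(S)}$ and $R\to1$. At $z=1/2$ we have $\delta=2i$ and $\theta_{1,1}=2i\eta(2\tau)^2/\eta(\tau)$. Finally $h_v(Y:1,-1)=\sigma(Y)$ for smooth projective $Y$, and this is $0$ in odd dimension.
\end{proof}

\subsection{Extension of the invariants}

Let $F\in\SS$ with $FK\ne0$. The following is the definition of \cite[Def.~4.2 and \S5]{Go2}.

\begin{defn}
For $C\notin2\Gamma$ choose $H$ good and general, and put
$$\xx^{S,F}_C=\sum_dX_y(M^H(C,d))\,q^{d-e(S)/12}-\delta\,\Pi\,\Theta_C^{F,H}.$$
For $C\in2\Gamma$ put $\xx_C^{S,F}=\eta(\tau)^2\,\xx_E^{\widehat S,F}/\theta_{1,0}(2\tau,z)$, where $\widehat S$ is the blowup of $S$ in a point and $E$ is the exceptional class.
\end{defn}

\begin{prop}\label{boundary}
For all $C\in\Gamma$ we have $\xx_C^{S,F}=\delta\,\Pi\,Z_C$, where $Z_C=\Psi_C+\Theta_C^{G,F}$.
\end{prop}

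\begin{proof}
For $C\notin2\Gamma$ this is Theorem \ref{wall}(2). In particular the formula holds for $(\widehat S,E)$. Passing from $(S,0)$ to $(\widehat S,E)$ divides $\Pi$ by $\eta(\tau)^2$ and multiplies $\Psi$ by $\theta_{1,0}(2\tau,z)$. It multiplies $\Theta^{G,F}$ by the same factor, as one sees from \eqref{slab} with $U$ defined by a class pulled back from $S$.
\end{proof}

\section{Transformation properties on the boundary}

We keep $F\in\SS$ with $FK\ne0$. As a function of $z$, each $Z_C$ has at most simple poles, and we will see that it is odd. Write $Z_C=\rho_C(\tau)(2\pi iz)^{-1}+a_C(\tau)\,2\pi iz+\cdots$, and put
$$Y_C=\frac{\xx_C^{S,F}}{\delta},\qquad
\widetilde\ee_C=\frac{a_C-\frac12K^2G_2\,\rho_C}{\eta(\tau)^{2e(S)}},\qquad
\Sigma_C=\xx_C^{S,F}\big|_{z=1/2}\quad(C^2\text{ odd}).$$

\begin{thm}\label{main}
Let $C\in\Gamma$.
\begin{enumerate}
\item $Y_C(\tau+1,z)=(-1)^{-e(S)/6-C^2/2}\,Y_C(\tau,z)$, and
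$$Y_C(-1/\tau,z/\tau)=-i\,(2\tau/i)^{-b/2}\exp\big(-\pi i(K^2/2+2)z^2/\tau\big)\sum_D(-1)^{CD}Y_D(\tau,z).$$
\item $\widetilde\ee_C(\tau+1)=(-1)^{-e(S)/6-C^2/2}\,\widetilde\ee_C(\tau)$, and
$$\widetilde\ee_C(-1/\tau)=-2^{-b/2}(\tau/i)^{-e(S)/2}\sum_D(-1)^{CD}\widetilde\ee_D(\tau).$$
\item If $C^2$ is odd, then $\eta(\tau)^2\eta(2\tau)^{-\sigma(S)}\Sigma_C$ is a modular function on $\Gamma(2)$.
\end{enumerate}
\end{thm}

\begin{rem}
Let $C\notin2\Gamma$. By Theorem \ref{wall}(2), $\eta^{-2e(S)}a_C$ and $\Sigma_C$ are the extended generating functions $\ee^{S,F}_C$ and $\Sigma_C^{S,F}$ for the Euler numbers and signatures in \cite{Go2}. Also $\rho_C$ is the coefficient of $(2\pi iz)^{-1}$ in $-\Theta_C^{F,H}$, which vanishes if $CF$ is odd. So $\widetilde\ee_C$ is the series $F_C^{S,F}$ of \cite{Go2}.

For $C\in2\Gamma$ the factor $\theta_{1,0}(2\tau,z)$ has to be removed before the coefficient of $2\pi iz$ is taken. This is what we do, and it is what the proof in \cite{Go2} uses. The definition printed there divides by $\theta_{1,0}(2\tau,0)$ afterwards, which adds a multiple of $\rho_0$. There is no choice in the matter, since (2) determines $\widetilde\ee_0$ from the other components.
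\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that
\begin{gather}
Z_C(\tau+1,z)=(-1)^{-C^2/2}Z_C(\tau,z),\qquad Z_C(\tau,z+1)=(-1)^{CK}Z_C(\tau,z),\label{ZT}\\
Z_C(-1/\tau,z/\tau)=i(\tau/2i)^{b/2}\,\ex(-K^2z^2/4\tau)\sum_D(-1)^{CD}Z_D(\tau,z).\label{ZS}
\end{gather}
The formulas \eqref{ZT} can be read off from the exponents of $q$ and $y$. For the summand $\Theta_C^{G,F}$, formula \eqref{ZS} is Proposition \ref{thetaS}. For the summand $\Psi_C$, note that the $D$ with $DG$ even are spanned by $G,E_1,\dots,E_r$ modulo $2$. Hence
$$\sum_D(-1)^{CD}\Psi_D=2\,[CG\text{ even}]\,\frac{\eta(\tau)^3}{\theta_{1,1}(\tau,2z)}\prod_{l=1}^r\big(\theta_{0,0}(2\tau,z)+(-1)^{CE_l}\theta_{1,0}(2\tau,z)\big).$$
By \eqref{classical} the quotient $\eta(\tau)^3/\theta_{1,1}(\tau,2z)$ picks up the factor $\tau\,\ex(-2z^2/\tau)$. So \eqref{ZS} for $\Psi_C$ follows from the last line of \eqref{classical} and $K^2=8-r$. Applying \eqref{ZS} twice shows that $Z_C$ is odd in $z$.

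(1) We have $Y_C=\Pi Z_C$, where $\Pi(\tau+1,z)=(-1)^{-e(S)/6}\Pi(\tau,z)$ and
$$\Pi(-1/\tau,z/\tau)=-(\tau/i)^{-b}\ex(-z^2/\tau)\,\Pi(\tau,z).$$

(2) By \eqref{classical} the functions $\exp(2\pi^2K^2G_2(\tau)z^2)Z_C$ satisfy \eqref{ZS} without the exponential factor. Their coefficient of $2\pi iz$ is $\eta^{2e(S)}\widetilde\ee_C$. Comparing these coefficients gives the second formula, and \eqref{ZT} gives the first.

(3) Here $CK$ is odd. By \eqref{ZT} and oddness, $Z_C(\tau,\frac12+\epsilon)$ is even in $\epsilon$. Its poles being simple, it is regular at $\epsilon=0$. Writing $\sigma=\sigma(S)$, the function to be considered is thus the holomorphic function
$$\varphi(\tau)=\frac{\eta(\tau)^{2\sigma+2}}{2i\,\eta(2\tau)^{\sigma+4}}\,Z_C(\tau,\tfrac12).$$
The exponents of $q$ in $\varphi$ lie in $\Z-(1+C^2)/4$, so $\varphi(\tau+1)=\pm\varphi(\tau)$. By \eqref{ZS}, $\varphi(-1/\tau)$ is a constant multiple of
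$$\frac{\eta(\tau)^{2\sigma+2}}{\eta(\tau/2)^{\sigma+4}}\,q^{-K^2/16}\cdot\lim_{\epsilon\to0}\sum_D(-1)^{CD}Z_D(\tau,\tau/2+\epsilon).$$
Both factors have period $2$ in $\tau$: the first because $K^2=8+\sigma$, the second by \eqref{ZT} and $D^2\equiv DK$ modulo $2$. The maps $\tau\mapsto\tau+2$ and its conjugate by $\tau\mapsto-1/\tau$ generate the action of $\Gamma(2)$, so $\varphi$ is invariant. By \eqref{slab} and the product for $\Psi_D$, the $q$-expansions of $\varphi(\tau)$ and $\varphi(-1/\tau)$ have only finitely many negative powers. So $\varphi$ is meromorphic at the cusps $\infty$ and $0$, and also at $1$ because $\varphi(\tau+1)=\pm\varphi(\tau)$.
\end{proof}

\section{Examples}

If $F$ is the fibre class of any ruling of $S$, we can take $G=F$. Proposition \ref{boundary} then gives the product $\xx_C^{S,F}=\delta\,\Pi\,\Psi_C$. For $S=\P_1\times\P_1$ and $C=F=G$ this is
$$\xx_G^{S,G}=\frac{\delta\,\eta(\tau)}{\theta_{1,1}(\tau,z)^2\,\theta_{1,1}(\tau,2z)},$$
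in agreement with \cite[Prop.~7.1]{Go2}. Let $H$ lie in the chamber of type $(G,d)$ next to $G$. Up to order $q^d$ only multiples of $G$ contribute to \eqref{ThetaGH}, and they give $-1/(y-y^{-1})$. Theorem \ref{wall} then yields the even Betti numbers $1,1$ for $M^H(G,1)$ and $1,3,7,7,3,1$ for $M^H(G,2)$.

\end{document}
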